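# Inertial manifolds for regularized Navier–Stokes equations below the spatial averaging threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $C^{1+\eta}$ inertial manifolds for the Navier–Stokes equations with dissipation $(-\Delta)^\beta$ on any flat two-dimensional torus. We need $\beta>5/4$ for $L^2$ forces and $\beta>9/8$ for analytic forces. The best previous exponent was $17/12$. Below $9/8$, the uniform spectral gaps behind such constructions do not exist. The results extend to models of Leray-$\alpha$ type. In three dimensions we pass the critical exponent $3/2$ by a power of a logarithm.

## 1. Results

Let $H$ be the space of real, mean-zero, divergence-free $L^2$ vector fields on a flat torus of dimension $d\in\{2,3\}$. Let $A=-\Delta$ and let $\mathbb P$ be the Leray projector. We study
$$\partial_tu+Lu+B(u,u)=g,\tag{1}$$
$$L=\nu A^{1+\gamma}\log^{-\theta}(e+A),\qquad B(u,v)=\mathbb P\,(u\cdot\nabla)(1+\alpha A)^{-\bar\gamma}v .$$
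Here $\nu,\alpha>0$, $\gamma,\bar\gamma\ge0$ and $g\in H$. We take $\theta=0$ except in Theorem 3. For $\bar\gamma=0$, (1) is the hyperviscous Navier–Stokes system with exponent $\beta=1+\gamma$. We write $S(t)$ for the solution semigroup and put $\mathcal B_uv=B(u,v)+B(v,u)$.

### Previous results

Kostianko, Li, Sun and Zelik [KLSZ] used the spatial averaging method of Mallet-Paret and Sell [MS] to construct $C^{1+\eta}$ inertial manifolds for $\gamma+\bar\gamma\ge1/2$, on the cubic 3-torus and on rectangular 2-tori. This extended [HGT, K, GG, LS1]. They leave $\gamma+\bar\gamma<1/2$ open, and single out the case $d=2$, $\gamma=0$.

The best later result known to me is due to Guo [G]. He obtains a Lipschitz inertial manifold on the square 2-torus for $\bar\gamma=0$, $\beta>17/12$ and $g\in H^{1/6}$.

The preprint [LS2] announces $\beta=1$ for $d=2$ and $\beta=5/4$ for $d=3$. It requires the truncated convection term to be Lipschitz from $H$ to $H$, respectively to $H^{-1/2}$. This fails, because its derivative at a fixed shear flow still loses a full derivative. The later papers [KLSZ, G] treat these cases as open.

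### New results

We say that (1) has a *$C^{1+\eta}$ inertial manifold with rate $\mu$* if the following two statements hold.

**(M1)** There is a smooth diffeomorphism $\Theta$ of $H$, involving only finitely many Fourier modes, such that the equation for $z=\Theta(u)$, modified outside an absorbing set, has an invariant manifold $\mathcal N$. This manifold is a globally Lipschitz $C^{1+\eta}$ graph over the spectral subspace $\{L<\mu\}$. For each solution $z$ there is a solution $\tilde z$ on $\mathcal N$ with
$$\|z(t)-\tilde z(t)\|\le Ce^{-\mu t}\|z(0)-\tilde z(0)\|.$$

**(M2)** A relatively open subset $\mathcal M$ of $\Theta^{-1}\mathcal N$ contains the global attractor and is positively invariant for the unmodified equation (1). For every bounded set there are $T,C$ such that each $u_0$ in that set has some $v_0\in\mathcal M$ with $\|S(T+t)u_0-S(t)v_0\|\le Ce^{-\mu t}$ for $t\geq 0$.

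Property (M1) is the notion used in [KLSZ, Definitions 3.1 and 5.3].

**Theorem 1.** *Consider any flat 2-torus, and let $\gamma+\bar\gamma\le1/2$. Assume either*

*(a) $\gamma+\bar\gamma>1/4$ and $g\in H$; or*

*(b) $\gamma+\bar\gamma>1/8$ and $g$ is real-analytic.*

*Then there are arbitrarily large $\mu$ for which (1) has a $C^{1+\eta}$ inertial manifold with rate $\mu$, for some $\eta=\eta(\mu)>0$. In case (a), $\Theta=\mathrm{Id}$.*

For $\gamma+\bar\gamma>1/8$, the proof produces lines $\operatorname{Re}\zeta=\mu$ that avoid the spectra of all the operators $L+\mathcal B_u$, with $u$ in a given bounded set of analytic fields. The number $1/8$ is sharp for this property.

**Theorem 2.** *On $(\mathbb R/2\pi\mathbb Z)^2$, let $\gamma+\bar\gamma<1/8$, $U=(2\sin x_2,0)$ and $s_0>0$. For every sufficiently large $\mu$ there is $s\in[0,s_0]$ such that $L+\mathcal B_{sU}$ has an eigenvalue with real part $\mu$.*

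Theorem 2 does not exclude an inertial manifold for a particular force. It excludes constructions that give spectral gaps uniformly over a ball of background flows. The classical case $\gamma=\bar\gamma=0$ is not settled here.

**Theorem 3.** *On $(\mathbb R/2\pi\mathbb Z)^3$, let $\gamma+\bar\gamma=1/2$, $\gamma>0$, $g\in H$ and $0\le\theta<\min\{\frac14,\frac18+\frac\gamma2\}$. Then the conclusion of Theorem 1 holds with $\Theta=\mathrm{Id}$.*

The case $\theta=0$ of Theorem 3 is contained in [KLSZ].

### Method

Spatial averaging treats all modes in a thin shell alike. We instead weight each mode by its own distance from the spectral cut, which gives Theorems 1(a) and 3. For Theorem 1(b) we first remove the transport term near the shell by a nonlinear change of variables. This change can be exponentially ill-conditioned, and analyticity is used to control it.

Several ingredients are borrowed:

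- the modewise cut-off comes from [K];
- the $L^2$ Perron method comes from [M];
- sparse annuli were studied in [G, GI];
- changes of variables remove advection in one dimension in [KZ];
- our linear conjugation is modelled on gauge transforms for periodic operators [PS] and on analytic Lie series [BGP].

## 2. Absorbing sets

Frequencies range over the nonzero points of the dual lattice. After rescaling they satisfy $|n|\ge1$. Put $\|u\|_s^2=\sum|n|^{2s}|u_n|^2$ and $\|\cdot\|=\|\cdot\|_0$. Let $L_n$ be the symbol of $L$, and set
$$f(k)=(1+\alpha|k|^2)^{-\bar\gamma},\qquad q=1-2\bar\gamma,\qquad a=q-2\gamma=1-2(\gamma+\bar\gamma).$$

If $n=k+\ell$, then $u_\ell\cdot k=u_\ell\cdot n$. So the contribution of $u_\ell,v_k$ to $B(u,v)_n$ is at most $\min(|k|,|n|)f(k)|u_\ell||v_k|$. Let $h=\max(|k|,|\ell|)\ge|n|/2$. Considering separately $|k|\ge h/2$ and $|k|<h/2\le|n|$, we find
$$\min(|k|,|n|)f(k)\le C|n|h^{-2\bar\gamma}.$$
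Hence the matrix of $\mathcal B_u$, whose diagonal vanishes, satisfies
$$|(\mathcal B_u)_{n,k}|\le C|n|^q|u_{n-k}|.\tag2$$
By Cauchy–Schwarz we also get, for $s\ge-\bar\gamma$,
$$|B(u,v)_n|\le C_s|n|^{1-\bar\gamma-s}\big(\|u\|_{-\bar\gamma}\|v\|_s+\|u\|_s\|v\|_{-\bar\gamma}\big).\tag3$$
Under the hypotheses of Theorem 1 or 3 we can fix $\kappa$ with $1-\bar\gamma+d/2<\kappa<2+2\gamma$.

**Lemma 4.** *Equation (1) generates a continuous semigroup on $H$ with an absorbing ball in $H^\kappa$, and hence has a global attractor. If $g$ is analytic, there are $\sigma,C>0$ such that $|g_n|\le Ce^{-5\sigma|n|}$ and the set $\{u:|u_n|\le Ce^{-5\sigma|n|}\ \forall n\}$ is absorbing.*

*Proof.* By (3), $\|B(u,v)\|_{s-\kappa}$ is bounded by a constant times the bracket in (3). For small $\iota>0$, the norm of $e^{-tL}:H^{s-\kappa}\to H^{s+\iota}$ is integrable near $t=0$. The contraction principle gives local well-posedness in $C([0,T];H)$, and iterating Duhamel's formula gives $u(t)\in H^\kappa$ for $t>0$.

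Test (1) with $\bar u=(1+\alpha A)^{-\bar\gamma}u$. Since $(B(u,u),\bar u)=0$, we obtain a dissipative bound in $H^{-\bar\gamma}$. For $-\bar\gamma\le s\le\kappa$, Duhamel's formula turns an $H^s$ bound on a time interval into an $H^{s+\iota}$ bound at its endpoint. Finitely many steps give global existence and the absorbing ball.

For analytic $g$ we follow [FT] and apply the local existence argument to $e^{tA^{1/2}}u(t)$. Estimate (3) persists because $|n|\le|k|+|\ell|$, and $L-A^{1/2}$ has the same smoothing properties as $L$. So for small $\sigma$, the map $e^{5\sigma A^{1/2}}S(5\sigma)$ is bounded on the absorbing ball. ∎

## 3. A criterion for inertial manifolds

Fix $\mu>0$ outside the spectrum of $L$. Put
$$D=|L-\mu|,\qquad \|z\|_X=\|D^{1/2}z\|,\qquad \|z\|_{X^*}=\|D^{-1/2}z\|,$$
and for an operator $Z$ put $\|Z\|_*=\|D^{-1/2}ZD^{-1/2}\|$. For a positive even sequence $\rho$, let $\mathcal K(\rho)=\{z\in H:|z_n|\le\rho_n\ \forall n\}$.

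Let $\Theta$ act as a smooth diffeomorphism on the span of finitely many modes, and as the identity on the others. Write the equation for $z=\Theta(u)$ as
$$\dot z+Lz+G(z)=0.$$
Since $X\subset H^1$ and $B:H^1\times H^1\to H^{-1}$ is bounded, $G:X\to X^*$ is smooth. It and its derivatives are bounded on bounded sets.

**Proposition 5.** *Suppose that $\sum L_n^{3/2}\rho_n^2<\infty$ and that:*

*(C1) $\Theta^{-1}\mathcal K(\rho)$ is absorbing for (1);*

*(C2) for some $n_0$, $|G(z)_n|\le L_n\rho_n$ whenever $z\in\mathcal K(3\rho)$ and $|n|>n_0$;*

*(C3) $\|G'(z)\|_*\le1/2$ for $z\in\mathcal K(3\rho)$.*

*Then (M1) and (M2) hold for some $\eta>0$.*

*Proof.* **Step 1: the cut-off.** Choose a smooth $\varphi$ with $0\le\varphi'\le1$, equal to $t$ for $t\le2$ and constant for $t\ge3$. Put
$$W(z)_n=\rho_n\,\varphi(|z_n|/\rho_n)\,z_n/|z_n|,\qquad F=G\circ W.$$
The map $W$ is 1-Lipschitz in each mode, takes values in $\mathcal K(3\rho)$, and is the identity on $\mathcal K(2\rho)$. By (C3) and convexity of $\mathcal K(3\rho)$, the map $F:X\to X^*$ is bounded and $\frac12$-Lipschitz. Therefore $L+\mu+F$ is Lipschitz and strongly monotone from $X$ to $X^*$, and
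$$\dot z+Lz+F(z)=0\tag4$$
is globally well posed in $C([0,T];H)\cap L^2(0,T;X)$.

**Step 2: the graph.** Let $P$ be the projector onto $\{L<\mu\}$, let $Q=1-P$, and let $L^2_\omega$ have the norm $\|e^{\omega t}\,\cdot\,\|_{L^2(dt)}$. Choose $0<\eta\le1/3$ so that $|L_n-\mu|\le\frac32|L_n-\omega|$ for all $n$ and all $\omega\in[\mu,(1+\eta)\mu]$. Define
$$\mathcal Th(t)=\int_{-\infty}^te^{-(t-s)L}Qh(s)\,ds-\int_t^\infty e^{-(t-s)L}Ph(s)\,ds .$$
For these $\omega$, the Young and Cauchy–Schwarz inequalities, applied mode by mode, give
$$\|\mathcal Th\|_{L^2_\omega X}\le\tfrac32\|h\|_{L^2_\omega X^*},\qquad \sup_te^{\omega t}\|\mathcal Th(t)\|\le\|h\|_{L^2_\omega X^*}.\tag5$$
By contraction, for $p\in PH$ the equation
$$z^p=e^{-tL}p-\mathcal T\big(1_{t<0}F(z^p)\big)$$
has a unique solution in $L^2_\mu(\mathbb R_-;X)$. The functions $z^p$ are exactly the backward solutions of (4) in that space. They satisfy $Pz^p(0)=p$ and
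$$\|z^p-z^{p'}\|_{L^2_\mu X}+\sup_{t\le0}e^{\mu t}\|z^p(t)-z^{p'}(t)\|\le C\|p-p'\|.\tag6$$
So $\mathcal N=\{z^p(0):p\in PH\}$ is an invariant Lipschitz graph.

Enlarge $n_0$ so that $L_n>\mu$ for $|n|>n_0$. The integral equation and (C2) then give
$$|z_n|\le\rho_n\qquad(z\in\mathcal N,\ |n|>n_0).\tag7$$

**Step 3: smoothness.** Put $F'(z)=G'(Wz)W'(z)$, where $W'$ is the modewise derivative. Then $\|F'(z)\|_*\le1/2$.

Let $z,z+w\in\mathcal N$. By (7), $W(z+w)-W(z)-W'(z)w$ involves only the modes $|n|\le n_0$, so its $X$-norm is at most $C\|w\|^{1+\eta}$. Interpolation with $\sum L_n^{3/2}\rho_n^2<\infty$ gives $\|W(z+w)-W(z)\|_X\le C\|w\|^\eta$. Taylor's formula for $G$ now yields
$$\|F(z+w)-F(z)-F'(z)w\|_{X^*}\le C\|w\|_X\|w\|^\eta.\tag8$$

For $h\in PH$, let $y\in L^2_\mu X$ solve the linear equation $y=e^{-tL}h-\mathcal T(1_{t<0}F'(z^p)y)$. Then $v=z^{p+h}-z^p-y$ solves
$$v=-\mathcal T\big(1_{t<0}(F'(z^p)v+e)\big),$$
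where $\|e\|_{L^2_{(1+\eta)\mu}X^*}\le C\|h\|^{1+\eta}$ by (6) and (8). Using (5) with $\omega=(1+\eta)\mu$, we get $\|v(0)\|\le C\|h\|^{1+\eta}$, uniformly in $p$ and $h$. Hence $\mathcal N$ is $C^{1+\eta}$.

**Step 4: tracking.** Let $z$ solve (4) for $t\ge0$. Let $\zeta$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Consider on $\mathbb R$ the equation
$$y=-\mathcal T\big[F(\zeta z+y)-\zeta F(z)+\zeta'z\big].$$
For $y=0$ the bracket is bounded in $X^*$ and vanishes for $t\ge1$. So contraction gives a solution $y\in L^2_\mu(\mathbb R;X)$, with $\|y(t)\|\le Ce^{-\mu t}$ uniformly for bounded $z(0)$. The function $\tilde z=\zeta z+y$ solves (4) and lies on $\mathcal N$.

The difference $w=\tilde z-z$ belongs to $L^2_\mu(\mathbb R_+;X)$, so
$$w=e^{-tL}Qw(0)-\mathcal T\big(1_{t>0}(F(\tilde z)-F(z))\big).$$
By (5), $\|w(t)\|\le Ce^{-\mu t}\|w(0)\|$. This proves (M1).

**Step 5: removing the cut-off.** Put
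$$O=\{u:|\Theta(u)_n|<2\rho_n\text{ for }|n|\le n_0\},\qquad O_+=\{u:S(t)u\in O\ \ \forall t\ge0\}.$$
The set $O_+$ is open, by (C1) and continuity of the semigroup on compact time intervals. Let $\mathcal M=O_+\cap\Theta^{-1}\mathcal N$. By (7), the cut-off is inactive on $\mathcal N\cap\Theta(O)$. Uniqueness therefore gives $S(t)\mathcal M\subset\mathcal M$.

By (C1), $\Theta$ maps each complete trajectory on the attractor into $\mathcal K(\rho)$. The image solves (4) and belongs to $L^2_\mu(\mathbb R_-;X)$, so the trajectory lies in $\mathcal M$.

Finally, for $u_0$ in a bounded set, $\Theta S(t)u_0$ stays in $\mathcal K(\rho)$ and solves (4) after a uniform time. Its tracking solution stays in $\Theta(O)$ after a further uniform time. From then on it is the image of a solution of (1) in $\mathcal M$. Since $\Theta^{-1}$ is Lipschitz on bounded sets, (M2) follows. ∎

## 4. Weighted spatial averaging

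Let $R$ be large, $\lambda\in[R^2,2R^2]$ and $\mu=\nu\lambda^{1+\gamma}\log^{-\theta}(e+\lambda)$. From now on constants are independent of $R$ unless indicated. Put
$$\Delta_k=\min\big\{\big||k|^2-\lambda\big|,\,R^2\big\},\qquad \delta_\ell(k)=|k+\ell|^2-|k|^2=2k\cdot\ell+|\ell|^2 .$$
By the mean value theorem and monotonicity of the symbol,
$$D_k\ge cR^{2\gamma}(\log R)^{-\theta}\Delta_k.\tag9$$
Also $D_n\ge cL_n$ for $|n|\ge2R$. Since $q<1+\gamma$, it follows that $|n|^qD_n^{-1/2}\le CR^{q-\gamma}(\log R)^{\theta/2}\Delta_n^{-1/2}$ for all $n$. So (2) gives
$$\frac{|(\mathcal B_u)_{k+\ell,k}|}{\sqrt{D_kD_{k+\ell}}}\le\frac{CR^a(\log R)^\theta\,|u_\ell|}{\sqrt{\Delta_k\Delta_{k+\ell}}}.\tag{10}$$
We estimate operator norms by summing over diagonals: $\|Z\|\le\sum_\ell\sup_k|Z_{k+\ell,k}|$.

For Theorems 1(a) and 3, take $\Theta=\mathrm{Id}$, so that $G(z)=B(z,z)-g$ and $G'(z)=\mathcal B_z$. Take
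$$\rho_n=L_n^{-1}\big(|g_n|+C_0|n|^{-d/2}\big).$$
Then $\sum L_n^{3/2}\rho_n^2<\infty$, and $\mathcal K(3\rho)$ is bounded in $H^\kappa$. By (3), $|B(u,u)_n|=o(|n|^{-d/2})$ uniformly on bounded sets of $H^\kappa$. This gives (C2). Together with Lemma 4 and Duhamel's formula for each mode on $[t-1,t]$, it also gives (C1) for large $C_0$.

Only (C3) remains. For this we note that, by Cauchy–Schwarz,
$$\sum_{t\le|\ell|<2t}\rho_\ell\le Ct^{d/2-2-2\gamma}\log^\theta(e+t).\tag{11}$$

### Two dimensions

**Lemma 6.** *Let $d=2$, $0<\varepsilon<1/40$ and $T_\ell=R^{1/2-\varepsilon}/|\ell|$. For every large $R$ there is $\lambda\in[R^2,2R^2]$ such that, for all nonzero frequencies $k,\ell$:*

*(i) $\Delta_k\ge R^{-\varepsilon}$;*

*(ii) $\Delta_k\ge T_\ell^2/(T_\ell+|\delta_\ell(k)|)$ if $|\ell|\le R^{1/2}$;*

*(iii) $\Delta_k\ge R^{1-4\varepsilon}$ if $|\ell|\le R^\varepsilon$ and $|\delta_\ell(k)|\le R^{1/2-2\varepsilon}$.*

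*Proof.* Only $|k|\le2R$ matters. We show that each condition excludes a set of $\lambda$ of measure $o(R^2)$. For (i) the measure is $O(R^{2-\varepsilon})$.

For (ii), the points with $|\delta_\ell(k)|\le t$ lie in a strip of width $t/|\ell|$, so there are at most $CR(1+t/|\ell|)$ of them. Sum over the $O(\log R)$ relevant scales $t=2^jT_\ell$, $j\geq 0$. The measure excluded by one $\ell$ is at most
$$CR\big(T_\ell+T_\ell^2|\ell|^{-1}\log R\big).$$
The sum over $|\ell|\le R^{1/2}$ is $O(R^{2-\varepsilon})$.

For (iii), the identity $|k|^2|\ell|^2=(k\cdot\ell)^2+\det(k,\ell)^2$ gives
$$|k|^2=\det(k,\ell)^2/|\ell|^2+O(R^{1-4\varepsilon}).$$
The determinant is an integer multiple of the covolume of the lattice, so it takes $O(R|\ell|)$ values. The excluded measure is at most $C\sum_{|\ell|\le R^\varepsilon}R|\ell|\,R^{1-4\varepsilon}=O(R^{2-\varepsilon})$. ∎

*Proof of Theorem 1(a).* Here $a<1/2$. Choose $\varepsilon$ with $a+\varepsilon<1/2$, and take $\lambda$ from Lemma 6.

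For $|\ell|\le R^{1/2}$, apply (ii) to $(k,\ell)$ and to $(k+\ell,-\ell)$. Combining this with (i) and with $\max(\Delta_k,\Delta_{k+\ell})\ge\min(|\delta_\ell(k)|/2,R^2)$, we get $\Delta_k\Delta_{k+\ell}\ge T_\ell^2/4$. For larger $\ell$ use (i) alone. Thus
$$(\Delta_k\Delta_{k+\ell})^{-1/2}\le2R^\varepsilon\min(1,|\ell|R^{-1/2}).$$
By (10) and (11), $\|\mathcal B_z\|_*\le CR^{a+\varepsilon-1/2}\log R$ on $\mathcal K(3\rho)$. This tends to zero, so Proposition 5 applies. ∎

### Three dimensions

The next lemma is a quantitative form of the lemma of [MS]; compare [GI]. The choice of modulus follows an idea of Richards [R].

**Lemma 7.** *Let $K\ge2$ be an integer and $N=8\operatorname{lcm}(1,\dots,5K^2)^2$. If $k,\ell\in\mathbb Z^3$ and $0<|\ell|^2\le K$, then $|k|^2$ and $|k+\ell|^2$ cannot both lie in $[N-2K,N-1]$.*

*Proof.* Suppose they do. Then $|k\cdot\ell|\le3K/2$. Put $b=|\ell|^2$ and $c=b(N-|k|^2)+(k\cdot\ell)^2$. Then $1\le c\le5K^2$ and $|k\times\ell|^2=bN-c>0$.

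Regard $\ell$ and $k\times\ell$ as pure rational quaternions. They anticommute, and their squares are $-b$ and $c-bN$. Hence the Hilbert symbols satisfy $(-b,c-bN)_p=(-1,-1)_p$ for every prime $p$.

If $p\le5K^2$, then $1-bN/c\equiv1\pmod{8p}$ is a square in $\mathbb Q_p$, so $(-b,c)_p=(-1,-1)_p$. The same equality holds for $p>5K^2$, where both symbols equal $1$. But $(-b,c)_\infty=1$ and $(-1,-1)_\infty=-1$. This contradicts Hilbert's product formula. ∎

*Proof of Theorem 3.* Take $\lambda=R^2=N-K-\frac12$. Chebyshev's estimate gives $\log R\le CK^2$. We always have $\Delta_k\ge1/2$, and Lemma 7 gives $\Delta_k\Delta_{k+\ell}\ge K/2$ for $0<|\ell|^2\le K$. By (10) and (11), on $\mathcal K(3\rho)$,
$$\|\mathcal B_z\|_*\le CK^{2\theta}\big(K^{-1/2}+K^{-1/4-\gamma}\log^\theta K\big).$$
This tends to zero as $K\to\infty$, so Proposition 5 applies. ∎

## 5. The normal form: proof of Theorem 1(b)

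### 5.1. Iterated commutators

Fix a lattice point $k$, a radius $N$ and $\tau>0$. A matrix $Z$ has *bandwidth* $w$ if $Z_{n+\ell,n}=0$ for $|\ell|>w$. It has *symbol $z=(z_\ell)$ near $k$* if the $z_\ell$ are holomorphic on the complex ball $|\xi-k|<N$ and $Z_{n+\ell,n}=z_\ell(n)$ at the lattice points of that ball. Put
$$|z|_t=\sum_\ell e^{t\tau|\ell|}\sup_{|\xi-k|<tN}|z_\ell(\xi)|,\qquad \operatorname{ad}Z=[\Phi,Z].$$

**Lemma 8.** *Let $\Phi,Z$ have bandwidths $r$ and $N/8$, and symbols $\phi,z$ near $k$. For $1\le j\le N/(8r)$,*
$$\frac1{j!}\big|(\operatorname{ad}^jZ)_{k+h,k}\big|\le\Big(\frac{32e\,|\phi|_1}{\tau N}\Big)^j|z|_1\,e^{-\tau|h|/4}.$$

*Proof.* The commutator has symbol
$$[\phi,z]_p(\xi)=\sum_{\ell+h=p}\Big\{\big(\phi_\ell(\xi+h)-\phi_\ell(\xi)\big)z_h(\xi)-\phi_\ell(\xi)\big(z_h(\xi+\ell)-z_h(\xi)\big)\Big\}.\tag{12}$$
Suppose that $0<b<t\le1/2$, that $r\le bN/2$, and that $z$ has bandwidth $N/4$. For $|\xi-k|<(t-b)N$, Cauchy's estimate bounds the two differences by
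$$\frac{4|h|}N\sup_{|\xi-k|<N}|\phi_\ell|\qquad\text{and}\qquad\frac{2|\ell|}{bN}\sup_{|\xi-k|<tN}|z_h|.$$
Since $|h|e^{-b\tau|h|}\le1/(b\tau)$ and $|\ell|e^{-\tau|\ell|/2}\le2/\tau$, we get
$$|[\phi,z]|_{t-b}\le\frac8{\tau bN}|\phi|_1|z|_t .$$
Apply this $j$ times with $b=1/(4j)$, starting from $t=1/2$. The bandwidth stays at most $N/4$. Finally use $j^j\le e^jj!$. ∎

### 5.2. The linear conjugation

Now $d=2$ and $a<3/4$. We use the basis $e_n=i|n|^{-1}n^\perp e^{in\cdot x}$, where $n^\perp=(-n_2,n_1)$, and let $u_n$ denote the scalar coefficients. Direct computation gives $(\mathcal B_u)_{k+\ell,k}=b_\ell(k)$, where
$$b_\ell(k)=-u_\ell\,\frac{(\ell^\perp\cdot k)\,\big(f(k)k-f(\ell)\ell\big)\cdot(k+\ell)}{|\ell|\,|k|\,|k+\ell|}.\tag{13}$$

Fix $0<\varepsilon<1/40$ with $a+5\varepsilon<3/4$, and take $\lambda$ from Lemma 6. Set
$$r=R^\varepsilon,\qquad M=R^{1/2-3\varepsilon},\qquad N=M/r,\qquad\Omega=\{k:R/2\le|k|\le2R\}.$$
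For $0<|\ell|\le r$ and $k,k+\ell\in\Omega$, define
$$\psi_\ell(k)=e^{-(|k|^2-\lambda)^2/R^3}\big(1-e^{-\delta_\ell(k)^2/M^2}\big),$$
$$Y_{k+\ell,k}=\psi_\ell(k)b_\ell(k),\qquad \Phi(u)_{k+\ell,k}=\frac{Y_{k+\ell,k}}{L_{k+\ell}-L_k}.$$
The quotient is defined as $0$ when $\delta_\ell(k)=0$. For all other indices, $\psi$, $Y$ and $\Phi$ are zero.

The operator $\Phi=\Phi(u)$ has finite rank, preserves real fields, and depends linearly on the modes $|\ell|\le r$ of $u$. By construction $[L,\Phi]=Y$.

**Proposition 9.** *Fix $\tau,C_1>0$, and suppose $|u_n|+|v_n|\le C_1e^{-2\tau|n|}$. Then $\|\Phi\|\le R^{1/4}$ for large $R$, and*
$$\big\|e^{\Phi}(L+\mathcal B_u)e^{-\Phi}-L\big\|_*+\Big\|\int_0^1e^{s\Phi}\,\Phi(v)\,e^{-s\Phi}ds\Big\|_*\longrightarrow0$$
*as $R\to\infty$, uniformly in $u,v$.*

*Proof.* Put
$$m(k)=M+\min_{0<|\ell|\le r}|\delta_\ell(k)|.$$
For $|\ell|\le r$ we have $T_\ell\ge M$, so Lemma 6(ii) gives $\Delta_k\ge M^2/m(k)$. For $|h|\le N$ we have $m(k+h)\le m(k)+2rN\le3m(k)$. By (9),
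$$\sqrt{D_kD_{k+h}}\ge cR^{2\gamma}M^2/m(k)\qquad(|h|\le N).\tag{14}$$
On $\Omega$ we have $|L_{k+\ell}-L_k|\ge cR^{2\gamma}|\delta_\ell(k)|$. Hence
$$|\Phi(u)_{k+\ell,k}|\le C|u_\ell|R^a/m(k),\tag{15}$$
and $\|\Phi\|\le CR^a/M\le R^{1/4}$.

Since $[\Phi,L]=-Y$, the two operators in the statement are
$$(\mathcal B_u-Y)+\sum_{j\ge1}\Big(\frac{\operatorname{ad}^j\mathcal B_u}{j!}-\frac{\operatorname{ad}^jY}{(j+1)!}\Big)\qquad\text{and}\qquad\Phi(v)+\sum_{j\ge1}\frac{\operatorname{ad}^j\Phi(v)}{(j+1)!}.\tag{16}$$
The series converge because the first commutators are bounded.

**Step 1: the leading terms.** By (14) and (15), $\|\Phi(v)\|_*\le CR^a/M^2\to0$.

For $\mathcal B_u-Y$ we use (10). The diagonals $|\ell|>r$ contribute at most $CR^{a+\varepsilon}e^{-\tau r}$. For $|\ell|\le r$ it suffices to show that
$$R^a(1-\psi_\ell(k))(\Delta_k\Delta_{k+\ell})^{-1/2}\to0$$
uniformly.

If $\Delta_k\ge R^{9/8}$, then $\Delta_{k+\ell}\ge R^{9/8}/2$, and the claim is clear. Otherwise $k,k+\ell\in\Omega$ and
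$$1-\psi_\ell(k)\le R^{-3/4}+e^{-\delta_\ell(k)^2/M^2}.$$
By Lemma 6(i), the first term contributes at most $R^{a+\varepsilon-3/4}$. If $|\delta_\ell(k)|>R^{1/2-2\varepsilon}$, the second contributes at most $R^{a+\varepsilon}e^{-R^{2\varepsilon}}$. If not, it contributes at most $R^{a-1+4\varepsilon}$, by Lemma 6(iii) applied at $k$ and $k+\ell$. Hence $\|\mathcal B_u-Y\|_*\to0$.

**Step 2: negligible parts of the series.** We have $\|\cdot\|_*\le CR^\varepsilon\|\cdot\|$, so operators whose norm is smaller than every power of $R$ may be discarded.

The modes $|\ell|>R^{1/3}$ of $u$ contribute at most $R^Ce^{2R^{1/4}-\tau R^{1/3}}$ to $\sum_{j\ge1}\|\operatorname{ad}^j\mathcal B_u\|/j!$. We remove them, and let $Z$ denote the truncated $\mathcal B_u$, or $Y$, or $\Phi(v)$.

Since $\|\operatorname{ad}^jZ\|\le CR^2(2R^{1/4})^{j-1}$, the terms with $j>R^{1/3}$ may be discarded.

For $1\le j\le R^{1/3}$, column $k$ of $\operatorname{ad}^jZ$ involves only entries of $\Phi$ and $Z$ with indices within distance $N$ of $k$. Put
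$$\Omega'=\{k:3R/4\le|k|\le7R/4\}.$$
If $k\notin\Omega'$, these entries of $\Phi$ are $O(e^{-cR})$, because of the first factor in $\psi$. They vanish if $|k|>3R$. So the columns outside $\Omega'$ may also be discarded.

**Step 3: the main part.** Fix $k\in\Omega'$. Extend the formulas above to the complex ball $|\xi-k|<N$ by reading $|\xi|^2$ as $\xi\cdot\xi$. On this ball:

- By (13), $|b_\ell(\xi)|\le C|u_\ell|R^q$ for $|\ell|\le R^{1/3}$.
- We have $|\operatorname{Im}\xi\cdot\xi|\le CRN\le R^{3/2}$, so the first factor of $\psi_\ell$ is bounded.
- For $|\ell|\le r$, the number $\zeta=\delta_\ell(\xi)/M$ is within distance $2$ of the real number $\delta_\ell(k)/M$. On the strip $|\operatorname{Im}\zeta|\le2$ we have $|1-e^{-\zeta^2}|\le C|\zeta|/(1+|\zeta|)$.
- The denominator of $\Phi$ extends as $\nu(1+\gamma)\,\delta_\ell(\xi)\int_0^1(\xi\cdot\xi+s\delta_\ell(\xi))^\gamma ds$, and the integral is $|k|^{2\gamma}(1+o(1))$.

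So $\Phi$ and each $Z$ have symbols near $k$, with
$$|\phi|_1\le CR^a/m(k),\qquad|z|_1\le CR^q.$$
We have $R^{1/3}\le N/(8r)$ and $R^a/(MN)\to0$. Lemma 8 therefore gives
$$\sum_{1\le j\le R^{1/3}}\frac{|(\operatorname{ad}^jZ)_{k+h,k}|}{j!}\le\frac{CR^{q+a}}{N\,m(k)}e^{-\tau|h|/4},$$
and the left side vanishes for $|h|>N$. On dividing by (14), the factor $m(k)$ cancels. Summing over $h$ bounds the contribution to $\|\cdot\|_*$ by
$$\frac{CR^{2a}}{NM^2}=CR^{2a-3/2+10\varepsilon}\to0.\qquad∎$$

### 5.3. The nonlinear change of variables

Put
$$E(u)=e^{\Phi(u)},\qquad\Theta(u)=E(u)u .$$
The operator $E(u)$ changes only the modes in $\Omega$, and depends only on the modes $|\ell|\le r$. These sets are disjoint. So $\Theta$ is a smooth diffeomorphism, with inverse $z\mapsto E(z)^{-1}z$.

With $V(u)=g-Lu-B(u,u)$, we have
$$G(z)=-Lz-\Theta'(u)V(u),\qquad u=\Theta^{-1}(z).$$
Take $\sigma$ from Lemma 4, and let $\rho_n=C_0|n|^{-4}e^{-\sigma|n|}$. Choose $C_0$ so that $\mathcal K(\rho)$ contains the analytic absorbing set. We check the hypotheses of Proposition 5 for large $R$.

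**(C1).** For $u$ in that absorbing set and $n\in\Omega$,
$$|\Theta(u)_n|\le CR\,e^{R^{1/4}-5\sigma R/2}\le\rho_n .$$
The other modes are unchanged.

**(C2).** Let $z\in\mathcal K(3\rho)$ and $u=\Theta^{-1}(z)$. Then $|u_n|\le C_R\rho_n$. For $n\notin\Omega$ we have $G(z)_n=B(u,u)_n-g_n$. Since $\rho*\rho\le C\rho$, this is at most $C_R|n|\rho_n$ in modulus, and hence at most $L_n\rho_n$ for $|n|>n_0(R)$.

**(C3).** For the same $z$ and $u$, and for $n\in\Omega$,
$$|u_n|\le Ce^{R^{1/4}-\sigma R/2}\le Ce^{-\sigma|n|/5}.$$
It follows that, for all $n$ and uniformly in $R$,
$$|z_n|+|u_n|+|V(u)_n|\le Ce^{-\sigma|n|/6}.\tag{17}$$
Write $E=E(u)$ and $V=V(u)$, and use brackets for directional derivatives. Then
$$\Theta'(u)w=Ew+E'[w]u,\qquad(\Theta^{-1})'(z)y=E^{-1}y+(E^{-1})'[y]z,$$
$$\Theta''(u)[w,V]=E'[V]w+E'[w]V+E''[w,V]u .$$
The first two derivatives of $E^{\pm1}$ act only on the modes in $\Omega$, and have norm at most $R^Ce^{R^{1/4}}$. By (17), in each of these three formulas every term after the first is an operator of norm $O(e^{-cR})$. These error operators map the modes $|\ell|\le r$ into $\Omega$, so composing them with $V'(u)=-L-\mathcal B_u$ costs only a power of $R$. Therefore, in operator norm on $H$,
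$$G'(z)=E(L+\mathcal B_u)E^{-1}-L-E'[V]E^{-1}+O(e^{-cR}).$$
Finally,
$$E'[V]E^{-1}=\int_0^1e^{s\Phi}\Phi(V)e^{-s\Phi}ds .$$
Proposition 9, with $v=V$ and $\tau=\sigma/12$, gives $\|G'(z)\|_*\to0$ uniformly on $\mathcal K(3\rho)$.

Proposition 5 now proves Theorem 1(b). ∎

## 6. Sharpness: proof of Theorem 2

Here $a>3/4$. Write $\mu=\nu R^{2+2\gamma}$ and fix a small $\epsilon>0$. The constants in the spectral estimates below do not depend on $\epsilon$, and $o(\cdot)$ refers to $R\to\infty$.

**Step 1: a lattice point just outside the circle.** Choose an integer $p\ge3$ so large that $J=R^{1/(2p-3)}$ satisfies $(RJ)^{3/2}=o(R^{2a})$. On the interval $J\le R-x\le2J$, the function $y(x)=\sqrt{R^2-x^2}$ satisfies
$$|y^{(p)}|\asymp R^{1/2}J^{1/2-p}=J^{-1}.$$
For each fixed integer $h\ne0$, van der Corput's derivative test [T, Theorem 5.13] bounds the sum over the integers of this interval:
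$$\sum_xe^{2\pi ihy(x)}=O\big(J^{1-1/(2^p-2)}+J^{1-2^{2-p}+1/(2^p-2)}\big)=o(J).$$
By Weyl's criterion, for all large $R$ there are integers $x\sim R$ and $m\asymp(RJ)^{1/2}$ with $0<m-y(x)<\epsilon^2$.

**Step 2: a tridiagonal matrix.** We have $U=e_{(0,1)}+e_{(0,-1)}$, so $L+\mathcal B_{sU}$ preserves the closed span of the $e_{(x,j)}$, $j\in\mathbb Z$. Divide the operator and $\mu$ by $\nu(1+\gamma)R^{2\gamma}$. We obtain a number $\mu'$ and a matrix $l+b$, where $l$ is diagonal and $b$ has entries $b_{j\pm1,j}=b_\pm(j)$. By Step 1,
$$0<l_m-\mu'<3\epsilon^2m,\qquad l_{-m}=l_m.\tag{18}$$

Put $\Lambda=sxf((x,0))/(\nu(1+\gamma)R^{2\gamma})\asymp sR^a$, and write $l_{j+1}-l_j=(2j+1)w(j)$. By (13), $b_\pm$ and $w$ extend holomorphically to $|\operatorname{Im}j|\le R/4$, where $|b_\pm|\le C\Lambda$ and $|w|\ge c$. For complex $|j|\le2m$,
$$b_\pm(j)=\pm\Lambda(1+o(1)),\qquad w(j)=1+o(1).$$
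Let $s$ increase from $0$ until $\Lambda^2=\epsilon m^3$. Since $m^3=o(R^{2a})$, we have $s\le s_0$ throughout.

**Step 3: conjugation.** Put $M=m^{9/10}$ and
$$Y_{j\pm1,j}=\big(1-e^{-(2j\pm1)^2/M^2}\big)b_\pm(j),\qquad\Phi_{j\pm1,j}=\frac{Y_{j\pm1,j}}{l_{j\pm1}-l_j}.$$
Both $\Phi$ and $[l,\Phi]=Y$ are bounded, so $e^{\pm\Phi}$ preserve the domain of $l$.

Apply Lemma 8 on the lattice $\mathbb Z$, with $N=M$, $r=\tau=1$ and $|\phi|_1\le C\Lambda/M$. For $Z=b$ or $Y$ and $1\le i\le M/8$, it gives
$$\|\operatorname{ad}^iZ\|/i!\le C\Lambda(C\Lambda/M^2)^i .$$
For larger $i$ the same bound follows from $\|\Phi\|\le C\Lambda/M$. Since $\Lambda/M^2\to0$ and $\Lambda^3/M^4=o(m)$, the expansion (16) gives
$$e^\Phi(l+b)e^{-\Phi}=l+\mathcal E,\qquad\mathcal E=(b-Y)+[\Phi,b-\tfrac12Y]+o(m).$$

The explicit terms have bandwidth $2$ and entries $O(m^{3/2})$. In the columns $|j|\ge m/2$ the Gaussians are negligible. There (12), with Cauchy's estimate on discs of radius $m/4$, bounds the entries by $C\Lambda^2/m^2\le C\epsilon m$. Hence $\mathcal E=\mathcal E_0+\mathcal E_1$, where

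- $\mathcal E_0$ has its rows and columns in $|j|\le m/2+2$, and $\|\mathcal E_0\|\le Cm^{3/2}$;
- $\|\mathcal E_1\|\le C\epsilon m$.

For $j=\pm m$ we have $\mathcal E_{jj}=\chi(j)-\chi(j-1)+o(m)$, where
$$\chi(j)=-\frac{b_+(j)\,b_-(j+1)}{l_{j+1}-l_j}=\frac{\Lambda^2}{2j}(1+o(1)).$$
This asymptotic formula is uniform on the complex discs $|j\mp m|\le m/4$, so it may be differentiated. Thus the block of $\mathcal E$ on the two indices $\pm m$ is
$$-\frac{\Lambda^2}{2m^2}\,I+o(m).$$

**Step 4: the crossing.** Let $|\zeta-l_m|\le m$. Then $|l_j-\zeta|\ge m/2$ for $j\ne\pm m$, and $|l_j-\zeta|\ge cm^2$ for $|j|\le m/2+2$. On the boundary circle this gives
$$\big\||l-\zeta|^{-1/2}\,\mathcal E\,|l-\zeta|^{-1/2}\big\|\le C\epsilon+o(1)<\tfrac12 .$$
So no eigenvalue of $l+b$ meets the circle. Exactly two eigenvalues, counted with multiplicity, lie inside it, and they vary continuously with $s$.

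Throughout the disc, the same estimate shows that the block of $l+\mathcal E-\zeta$ on the indices $j\ne\pm m$ has an inverse of norm at most $C/m$. The two off-diagonal blocks have norm at most $C\epsilon m$. Taking the Schur complement, both eigenvalues satisfy
$$\zeta=l_m-\frac{\Lambda^2}{2m^2}+O(\epsilon^2m)+o(m).$$
At $s=0$ they equal $l_m>\mu'$. At $\Lambda^2=\epsilon m^3$ their real parts are less than $\mu'$, by (18), provided $\epsilon$ is small. By continuity, one of them has real part $\mu'$ at some intermediate $s$. ∎
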